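\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rt}{\widetilde{R}}
\newcommand{\br}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title{A computer-free disproof of Brenti's log-concavity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, checkable by hand, of Gaetz's theorem that Brenti's log-concavity conjecture for $\Rt$-polynomials fails in the symmetric group. The same construction shows that unimodality fails too.
\end{abstract}

\maketitle

\section{Introduction}

Many sequences attached to matroids are now known to be log-concave \cite{AHK,BH}, while several related conjectures have lately been refuted \cite{CL,Larson}. For Coxeter groups, Brenti \cite{Brenti98,Brenti24} predicted log-concavity for the nonzero coefficients of the $\Rt$-polynomials, first in type $A$ and later in every finite type.

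Gaetz \cite{Gaetz} refuted both predictions. He gave one pair of elements in $H_4$ and one in $S_{14}$, and calculated their $\Rt$-polynomials by computer. He also reports two further examples in $H_4$ found by others, one of them by Eberhardt.

Here we replace the machine calculation by a few applications of the descent recurrence. Inserting three letters into a pair of permutations changes the $\Rt$-polynomial in a simple way, and repeating the insertion gives an infinite family of counterexamples with a closed formula. The first of them lies in $S_{19}$, so Gaetz's example is the smaller one.

The polynomials that we obtain are not new: they count independent sets in the bipartite graphs of Bhattacharyya--Kahn \cite{BK}. The idea of seeking independence polynomials among $\Rt$-polynomials comes from the point counts of Lam--Speyer \cite{LS} and the skein relations of Galashin--Lam \cite{GL1,GL2}, although we use no result from those three papers. Fibonacci polynomials, which count independent sets in paths, were already known to occur; see \cite{CFGZ}.

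\section{On the failure of log-concavity}

Let $W$ be a Coxeter group with length function $\ell$ and Bruhat order $\leq$, and write $\ell(u,v)=\ell(v)-\ell(u)$. The polynomials $\Rt_{u,v}\in\mathbb{N}[q]$ are a renormalization of the $R$-polynomials of Kazhdan and Lusztig \cite{KL}. We need only the following standard facts \cite[\S\S5.1, 5.3]{BB}. The $\Rt$-polynomials are determined by the conditions $\Rt_{u,u}=1$ and $\Rt_{u,v}=0$ for $u\not\leq v$, together with the \emph{descent recurrence}: if $s$ is a simple reflection and $vs<v$, then
\[
\Rt_{u,v}=
\begin{cases}
\Rt_{us,vs} & \text{if } us<u,\\
q\Rt_{u,vs}+\Rt_{us,vs} & \text{if } us>u.
\end{cases}
\]
For $u\leq v$, the polynomial $\Rt_{u,v}$ is monic of degree $\ell(u,v)$, and it is a monomial if $\ell(u,v)\leq 2$. It has the form $q^{\varepsilon}Q_{u,v}(q^2)$, where $\varepsilon\in\{0,1\}$ is the parity of $\ell(u,v)$ and $Q_{u,v}(q)=\sum_i a_iq^i$ is a polynomial. One calls $Q_{u,v}$ \emph{log-concave} when $a_i^2\geq a_{i-1}a_{i+1}$ for every $i\geq1$.

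\begin{conjecture}[Brenti {\cite[Conj.~7.1]{Brenti98}}]\label{conj:A}
For every $n$ and all $u\leq v$ in $S_n$, the polynomial $Q_{u,v}$ is log-concave.
\end{conjecture}

\begin{conjecture}[Brenti {\cite[Conj.~2.4]{Brenti24}}]\label{conj:W}
The same is true with any finite Coxeter group in place of $S_n$.
\end{conjecture}

\begin{theorem}[Gaetz \cite{Gaetz}]\label{thm:main}
Neither Conjecture~\ref{conj:A} nor Conjecture~\ref{conj:W} holds.
\end{theorem}

To prove Theorem~\ref{thm:main}, define $F_{u,v}(x)$ by
\[
\Rt_{u,v}(q)=q^{\ell(u,v)}F_{u,v}(q^{-2}).
\]
Thus $F_{u,v}$ lists the coefficients of $Q_{u,v}$ in reverse order. We display $F_{u,v}$ as a two-row array, with the one-line notation of $u$ above that of $v$. The letters may be any distinct integers, as only their relative order matters. Within an identity we show a block of consecutive columns, and the omitted columns are the same in every term. For $i<j$ and $k<l$, the descent recurrence becomes
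\begin{align}
\br{i&j}{k&l}&=\br{j&i}{l&k},\label{eq:swap}\\
\br{i&j}{l&k}&=\br{i&j}{k&l}+x\br{j&i}{k&l}
=\br{j&i}{l&k}+x\br{j&i}{k&l}.\label{eq:split}
\end{align}

The first lemma is a routine consequence, for which we claim no novelty.

\begin{lemma}\label{lem:delete}
Deleting the largest letter from both rows leaves $F_{u,v}$ unchanged, provided that its position in $v$ equals its position in $u$ or is one step further left. The same holds for the smallest letter, with ``right'' in place of ``left''.
\end{lemma}

\begin{proof}
Let $N$ be the largest letter. If it fills a column, move that column to the right end using \eqref{eq:swap}. There it can be dropped, since the conditions determining $\Rt$ on $S_n$ restrict to those on $S_{n-1}$. In the other case, \eqref{eq:split} gives
\[
\br{i&N}{N&k}=\br{i&N}{k&N}+x\br{N&i}{k&N}.
\]
The last term is zero, because the largest letter never moves right as one goes up in Bruhat order. We are thus back in the first case. The argument for the smallest letter is the mirror image.
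\end{proof}

Say that a pair of polynomials $(A,B)$ \emph{occurs in $S_n$} if $A=F_{u,v}$ and $B=F_{u,vs}$ for some $u,v\in S_n$ and some simple reflection $s$ with $vs<v$.

\begin{lemma}\label{lem:insert}
If $(A,B)$ occurs in $S_n$, then $\bigl((1+x)A+xB,\ (1+2x)B\bigr)$ occurs in $S_{n+3}$.
\end{lemma}

\begin{proof}
Showing only the two columns on which $s$ acts, we have
\[
A=\br{a&b}{d&c},\qquad B=\br{a&b}{c&d},
\]
where $c<d$, and $a,b$ may be in either order. Take new letters $0$, $M=n+1$ and $N=n+2$, and make the substitution
\begin{equation}\label{eq:sub}
\br{a&b}{d&c}\longmapsto\br{a&0&b&M&N}{M&c&N&d&0}.
\end{equation}
As the new descent we choose $Mc$. We must evaluate the new array with these two letters in both orders, so let $(e,f,C)$ stand for either $(M,c,A)$ or $(c,M,B)$. In both cases,
\begin{equation}\label{eq:three}
\br{a&b&M}{e&f&d}=C,\qquad \br{a&M&b}{e&f&d}=B.
\end{equation}
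This follows on deleting $M$ by Lemma~\ref{lem:delete}; for the left identity with $e=M$, first exchange the last two columns by \eqref{eq:swap}.

Next apply \eqref{eq:split} to the last two columns below, delete $0$, and use \eqref{eq:three}:
\begin{equation}\label{eq:four}
\br{a&0&b&M}{e&f&d&0}
=\br{a&0&b&M}{e&f&0&d}+x\br{a&0&M&b}{e&f&0&d}
=C+xB.
\end{equation}
Finally, apply \eqref{eq:split} to the last two columns of the five-column array:
\[
\br{a&0&b&M&N}{e&f&N&d&0}
=\br{a&0&b&N&M}{e&f&N&d&0}+x\br{a&0&b&N&M}{e&f&N&0&d}.
\]
Once $N$ is deleted, the arrays on the right are the first two arrays of \eqref{eq:four}. The total is therefore $(C+xB)+xC$. This equals $(1+x)A+xB$ for $C=A$, and $(1+2x)B$ for $C=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin in $S_4$. Let $\{e,f\}=\{2,3\}$. Applying the first form of \eqref{eq:split} to the first two columns and the second form to the last two, and then deleting $4$, we find
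\[
\br{1&3&2&4}{4&e&f&1}
=\br{1&3&2}{e&f&1}+x\br{1&3&2}{e&1&f}+x\br{3&1&2}{e&f&1}+x^2\br{3&1&2}{e&1&f}.
\]
Each array on the right has $\ell(u,v)\leq2$, so it is $1$ if $u\leq v$ and $0$ otherwise. For $(e,f)=(3,2)$ all four equal $1$, and for $(e,f)=(2,3)$ only the first does. Hence $\bigl((1+x)^2,1\bigr)$ occurs in $S_4$.

Each use of Lemma~\ref{lem:insert} multiplies $B$ by $1+2x$ and multiplies $A-B$ by $1+x$. After $m$ uses we obtain $u,v\in S_{3m+4}$ with
\begin{equation}\label{eq:family}
F_{u,v}(x)=(1+2x)^m+(2x+x^2)(1+x)^m,
\end{equation}
and $u\leq v$ because this polynomial is nonzero. For $m=5$ its three highest coefficients are $1$, $7$ and $52$. Since $7^2<1\cdot52$, Conjecture~\ref{conj:A} fails, and with it Conjecture~\ref{conj:W}.
\end{proof}

In general the three highest coefficients of \eqref{eq:family} are $1$, $m+2$ and $2^m+\binom{m+2}{2}-1$. They violate log-concavity whenever $2^m>\binom{m+3}{2}+1$, hence for every $m\geq5$.

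\begin{example}
Perform \eqref{eq:sub} five times on the pair $(1324,4321)$, always in the second and third columns. The result is the following pair in $S_{19}$, with $\ell(u,v)=30$:
\begin{align*}
u&=[6,8,1,2,18,19,3,16,17,4,14,15,5,12,13,7,10,11,9],\\
v&=[9,18,7,19,16,1,17,14,2,15,12,3,13,10,4,11,8,5,6].
\end{align*}
By \eqref{eq:family},
\[
Q_{u,v}(q)=q^{15}+12q^{14}+51q^{13}+105q^{12}+110q^{11}+52q^{10}+7q^9+q^8.
\]
\end{example}

\section{On the failure of unimodality}

A polynomial is \emph{unimodal} if its coefficients weakly increase and then weakly decrease. The two counterexamples displayed in \cite{Gaetz} are unimodal, as is the one above. A different starting pair shows that this weaker property can fail as well.

\begin{theorem}\label{thm:unimodal}
For all $k,m\geq0$ there exist $u\leq v$ in $S_{2k+3m+3}$ with
\[
F_{u,v}(x)=(1+2x)^m+(1+x)^{k+m}-(1+x)^m.
\]
If $m$ is large and $k+m=\lfloor m\log_23\rfloor$, then $Q_{u,v}$ is not unimodal.
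\end{theorem}

\begin{proof}
For the formula, Lemma~\ref{lem:insert} reduces us to showing that $\bigl((1+x)^k,1\bigr)$ occurs in $S_{2k+3}$. By \eqref{eq:four}, the shorter substitution
\[
\br{a&b}{d&c}\longmapsto\br{a&0&b&M}{M&c&d&0}
\]
takes $(A,B)$ to $\bigl(A+xB,(1+x)B\bigr)$. Perform it $k$ times, always in the first two columns, on each of
\[
\br{2&1&3}{3&2&1}\qquad\text{and}\qquad\br{2&1&3}{3&1&2}.
\]
These start with $(A,B)=(1,1)$ and $(A,B)=(1,0)$, respectively. We therefore obtain $w,z,z'\in S_{2k+3}$ with $F_{w,z}=(1+x)^k$ and $F_{w,z'}=1$. The rows $z$ and $z'$ differ only by exchanging the letters that were originally $1$ and $2$. These letters still have consecutive values, and the larger comes first in $z$. Thus $z'=sz<z$ for a simple reflection $s$. Now invert all three permutations and use the standard symmetry $\Rt_{u,v}=\Rt_{u^{-1},v^{-1}}$ \cite[Ch.~5]{BB}. This gives the required pair.

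The rest is the argument of Bhattacharyya--Kahn \cite[\S2]{BK}. Put $r=k+m=\lfloor m\log_23\rfloor$. The coefficient of $x^t$ in $F_{u,v}$ is at least the larger of $2^t\binom mt$ and $\binom rt$, and at most their sum. These two sequences are multiples of binomial distributions, each with total between $3^m/2$ and $3^m$. They peak within distance $1$ of $2m/3$ and of $r/2\approx0.79m$, respectively, and each peak is at least $3^m/(2r+2)$. At the intermediate index $t=\lfloor3m/4\rfloor$, both are exponentially smaller than $3^m$ by the Chernoff bound. So for large $m$ the coefficient at this index has a larger coefficient on each side of it.
\end{proof}

\section*{Statement on AI use}
An AI system found the arguments above and wrote this note. None of the calculations relies on mathematical software.

\end{document}
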